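\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\io}{\int_\Omega}
\newcommand{\po}{\partial\Omega}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\pt}{\partial_t}
\newcommand{\wtt}{W^{2,2}(\Omega)}
\newcommand{\vk}{\varphi_k}
\newcommand{\lk}{\lambda_k}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Strong solutions to an exponential PDE]{A short proof of global existence for a fourth order exponential PDE describing epitaxial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Price and Xu on global strong solutions to the Neumann problem for $\pt u=\Delta e^{-\Delta u}-e^{-\Delta u}+1$ in two and three space dimensions. The function $\rho=e^{-\Delta u}$ has geometric mean $1$, and its oscillation is controlled by a decreasing energy. A Galerkin scheme in the variable $\rho$ conserves the geometric mean and decreases the same energy, and this yields the theorem. The hypothesis on $\|e^{\Delta u_0}\|_{\infty,\Omega}$ turns out to be unnecessary. Our threshold for $\|e^{-\Delta u_0}\|_{\wtt}$ lies strictly above the value of this norm for a flat surface.
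\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of the main result}
Throughout, $\Omega\subset\mathbb{R}^N$ is a bounded domain of class $C^2$ with outer unit normal $\nu$. Given $T>0$, we study the problem
\begin{alignat}{2}
\pt u&=\Delta e^{-\Delta u}-e^{-\Delta u}+1 &\quad&\text{in }\Omega_T\equiv\Omega\times(0,T),\label{p1}\\
\nabla u\cdot\nu=\nabla e^{-\Delta u}\cdot\nu&=0 &&\text{on }\Sigma_T\equiv\po\times(0,T),\label{p2}\\
u(\cdot,0)&=u_0 &&\text{in }\Omega.\label{p3}
\end{alignat}

Gao, Liu, Lu, and Marzuola \cite{GLLM} derived \eqref{p1} for the height $u$ of a crystal surface subject to surface diffusion, evaporation, and deposition. The underlying equation $\pt u=\Delta e^{-\Delta u}$ goes back to \cite{KDM,MW}. Its existence theory for large data allows $\Delta u$ to be a measure with a singular part \cite{LX,GLLu}. On the torus or the whole space, no singular part appears if $\Delta u_0$ is small in the Wiener algebra \cite{GM,LS}; see \cite{FGMP} for a recent general treatment in that setting. For the boundary value problem \eqref{p1}--\eqref{p3}, Price and Xu \cite{PX} worked with the following notion of solution.

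\bigskip
\noindent{\bf Definition:} A strong solution to \eqref{p1}--\eqref{p3} is a pair $(u,\rho)$ with these properties:
\begin{enumerate}
\item[(D1)] $u$ and $\rho$ belong to $L^\infty(0,T;\wtt)\cap W^{1,2}(\Omega_T)$, and $\rho$ is bounded below by a positive constant;
\item[(D2)] the equations
\[
\pt u=\Delta\rho-\rho+1,\qquad -\Delta u=\ln\rho
\]
hold a.e.\ on $\Omega_T$, we have $\nabla u\cdot\nu=\nabla\rho\cdot\nu=0$ a.e.\ on $\Sigma_T$, and \eqref{p3} holds in the sense of $C([0,T];L^2(\Omega))$.
\end{enumerate}
The problem is said to have a global strong solution if such a pair exists for every $T>0$.
\bigskip

We write $\|\cdot\|_{p,\Omega}$ for the norm of $L^p(\Omega)$ and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, and we take $\|v\|_{\wtt}^2=\sum_{|\alpha|\le2}\|D^\alpha v\|_{2,\Omega}^2$. Set
\[
V=\{v\in\wtt:\ \nabla v\cdot\nu=0\text{ on }\po\},\qquad
[v]=\left(\|\Delta v\|_{2,\Omega}^2+\|\nabla v\|_{2,\Omega}^2\right)^{1/2}.
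\]
Then $V$ is a closed subspace of $\wtt$. For $N\le3$, let $K=K(\Omega)>0$ be the best constant in the Sobolev--Poincar\'e inequality
\begin{equation}\label{osc}
\max_{\ob}v-\min_{\ob}v\le K[v]\quad\text{for all }v\in V.
\end{equation}
We check in Lemma \ref{lin} that it is finite.

\begin{thm}[Main Theorem]\label{main}
Suppose that
\begin{enumerate}
\item[\textup{(H1)}] $\Omega\subset\mathbb{R}^N$ is a bounded domain of class $C^2$;
\item[\textup{(H2)}] $N\in\{2,3\}$;
\item[\textup{(H3)}] both $u_0$ and $\rho_0\equiv e^{-\Delta u_0}$ belong to $V$.
\end{enumerate}
Then \eqref{p1}--\eqref{p3} has a global strong solution if
\begin{equation}\label{small}
\left\|e^{-\Delta u_0}\right\|_{\wtt}<s_0\equiv\left(|\Omega|+\frac{1}{NK^2}\right)^{1/2},
\end{equation}
or, more generally, if
\begin{equation}\label{theta}
\theta\equiv K[\rho_0]<1.
\end{equation}
This solution satisfies $|\rho-1|\le\theta$.
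\end{thm}

The main theorem of \cite{PX} asserts existence under (H1)--(H3) and the two conditions $\|e^{-\Delta u_0}\|_{\wtt}<s_0$ and $\|e^{\Delta u_0}\|_{\infty,\Omega}<s_1$, for some positive $s_0,s_1$ depending only on $\Omega$. Theorem \ref{main} gives this with the $s_0$ in \eqref{small} and with any $s_1$.

The size of $s_0$ matters. Since $\io\Delta u_0\,dx=0$, every $u_0$ satisfying (H3) obeys
\begin{equation}\label{floor}
\io\rho_0^2\,dx=\io e^{-2\Delta u_0}\,dx\ge\io(1-2\Delta u_0)\,dx=|\Omega|.
\end{equation}
A threshold $s_0\le|\Omega|^{1/2}$ would therefore admit no data at all, and ours is larger than this.\footnote{It is also larger than the threshold constructed in Subsection 1.2 of the arXiv version of \cite{PX}. That number satisfies $4c^2s_0\le1$. Tracking the constant $c$ through the derivation there gives $c\ge c_*\max\{1,|\Omega|\}$, where $c_*$ is such that $\|w\|_{\infty,\Omega}\le c_*\|w\|_{1,\Omega}+c_*\|\Delta w\|_{2,\Omega}$ on $V$. The choice $w=1$ shows that $c_*|\Omega|\ge1$, so that threshold is at most $\frac14\min\{1,|\Omega|^2\}<|\Omega|^{1/2}$.} Because $\wtt$ is a Banach algebra and $\|1\|_{\wtt}=|\Omega|^{1/2}$, conditions (H3) and \eqref{small} hold for every $u_0\in V$ whose Laplacian is a sufficiently small element of $V$.

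\subsection{A priori estimates for smooth solutions}\label{formal}
The following formal calculation explains the proof. If $u$ is a smooth solution and $\rho=e^{-\Delta u}$, then applying $-\Delta$ to \eqref{p1} gives
\begin{equation}\label{req}
\pt\ln\rho=-\Delta^2\rho+\Delta\rho,
\end{equation}
with $\nabla\rho\cdot\nu=\nabla\Delta\rho\cdot\nu=0$ on $\Sigma_T$. The test functions $1$ and $\pt\rho$ yield
\begin{equation}\label{laws}
\frac{d}{dt}\io\ln\rho\,dx=0,\qquad
\frac12\frac{d}{dt}[\rho]^2+\io\frac{(\pt\rho)^2}{\rho}\,dx=0.
\end{equation}
Since $\io\ln\rho_0\,dx=0$, the first identity says that $\rho(\cdot,t)$ has geometric mean $1$. In particular, it takes the value $1$ somewhere. By the second identity and \eqref{osc}, its oscillation is at most $\theta$. Hence $|\rho-1|\le\theta$, and $\rho$ stays away from zero when $\theta<1$.

Equation \eqref{req} and both identities in \eqref{laws} are found in \cite[Section 3]{GLLM} for the one-dimensional periodic problem, where they lead to weak solutions that are positive almost everywhere. An analogous pair of identities was used for a related model in \cite{GLL}, and deducing positivity from integral estimates is familiar from the theory of thin films \cite{BF}. The identities also enter the proof in \cite{PX}. There the lower bound for $\rho$ is sought through a De Giorgi estimate for $1/\rho$ and a continuity argument. The approximate solutions come from a regularized implicit time discretization, each step of which is solved by the Leray--Schauder theorem.

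Here the oscillation bound replaces the estimate for $1/\rho$, and a system of ordinary differential equations replaces the time discretization. Galerkin's method is a classical tool for equations of the form $\pt b(\rho)+A\rho=0$; see, for example, \cite{AL,MM}. Our point is that, when $\rho$ is the unknown, both $1$ and $\pt\rho$ are admissible Galerkin test functions. The argument above thus applies to the approximate solutions as it stands, with no regularization or truncation. We carry this out in Section 2. In Section 3 we pass to the limit and recover $u$ by an integration in time.

\section{Approximate Problems}

From now on (H1)--(H3) are in force, and $c$ denotes a constant depending only on $\Omega$. We use Poincar\'e's inequality and three other textbook facts; see \cite[Chapter 9]{B}, in particular Theorems 9.16 and 9.26, together with the spectral theorem \cite[Theorem 6.11]{B}.
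\begin{enumerate}
\item[(F1)] $\wtt$ is embedded continuously in $C(\ob)$ and compactly in $L^2(\Omega)$.
\item[(F2)] $\|v\|_{\wtt}\le c\left(\|\Delta v\|_{2,\Omega}+\|v\|_{2,\Omega}\right)$ for all $v\in V$.
\item[(F3)] $L^2(\Omega)$ has an orthonormal basis $\{\vk\}_{k\ge1}\subset V$ such that $-\Delta\vk=\lk\vk$, where $\lk\ge0$, $\lambda_1=0$, and $\varphi_1$ is constant.
\end{enumerate}
Let $P_n$ be the orthogonal projection of $L^2(\Omega)$ onto $V_n=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$. Green's formula and Parseval's identity give
\begin{equation}\label{green}
(-\Delta v,\vk)=\lk(v,\vk),\qquad
[v]^2=\sum_{k\ge1}(\lk^2+\lk)(v,\vk)^2\qquad\text{for }v\in V.
\end{equation}

\begin{lem}\label{lin}
\begin{enumerate}
\item[\textup{(i)}] Inequality \eqref{osc} holds with a finite $K$. If $v\in V$ is positive a.e.\ and $\ln v\in L^1(\Omega)$, then
\begin{equation}\label{key}
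\|v-m(v)\|_{\infty,\Omega}\le K[v],\qquad\text{where }\ m(v)\equiv\exp\left(\frac1{|\Omega|}\io\ln v\,dx\right).
\end{equation}
\item[\textup{(ii)}] If $v,f\in L^2(\Omega)$ and $\lk(v,\vk)=(f,\vk)$ for all $k$, then $v\in V$, $-\Delta v=f$, and $P_nv\to v$ in $\wtt$. In particular, $P_nv\to v$ uniformly for every $v\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Adding a constant to $v$ changes neither side of \eqref{osc}, so there we may assume $\io v\,dx=0$. Then (F1), (F2), and Poincar\'e's inequality give $\|v\|_{\infty,\Omega}\le c[v]$, which proves \eqref{osc}. Inequality \eqref{key} follows because $\min v\le m(v)\le\max v$.

(ii) The hypothesis says that $-\Delta P_nv=P_nf$. Since $P_nv\to v$ and $P_nf\to f$ in $L^2(\Omega)$, (F2) shows that $\{P_nv\}$ is a Cauchy sequence in $V$. Its limit is $v$, and $-\Delta v=f$. The last assertion follows from \eqref{green} and (F1).
\end{proof}

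Our approximate problem is the projection of \eqref{req} onto $V_n$. We look for a function $\rho_n\in C^1([0,\infty);V_n)$, positive on $\ob\times[0,\infty)$, such that
\begin{equation}\label{gal}
\frac{d}{dt}(\ln\rho_n,\vk)=-(\lk^2+\lk)(\rho_n,\vk)\quad\text{for }k=1,\dots,n,\qquad \rho_n(0)=P_n\rho_0.
\end{equation}

\begin{lem}\label{app}
Assume \eqref{theta} and put $\delta=(1-\theta)/2$. For all large $n$, problem \eqref{gal} has a solution. Moreover, there are numbers $m_n\to1$ such that
\begin{gather}
|\rho_n-m_n|\le\theta\quad\text{and}\quad\delta\le\rho_n\le2\quad\text{on }\ob\times[0,\infty),\label{b1}\\
\sup_{t\ge0}\,[\rho_n(t)]\le[\rho_0],\qquad\int_0^\infty\!\!\io(\pt\rho_n)^2\,dx\,dt\le[\rho_0]^2.\label{b2}
\end{gather}
\end{lem}

\begin{proof}
Since $\io\ln\rho_0\,dx=-\io\Delta u_0\,dx=0$, we have $m(\rho_0)=1$, and \eqref{key} gives $\rho_0\ge1-\theta>0$. By Lemma \ref{lin}(ii), $P_n\rho_0\to\rho_0$ uniformly. Hence $P_n\rho_0$ is positive on $\ob$ for large $n$, and $m_n\equiv m(P_n\rho_0)\to1$. Fix such an $n$, large enough that $|m_n-1|\le\delta$.

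With $\rho_n=\sum_{k=1}^na_k(t)\vk$, the equations in \eqref{gal} read
\begin{equation}\label{ode}
\sum_{l=1}^n\left(\io\frac{\vk\varphi_l}{\rho_n}\,dx\right)a_l'=-(\lk^2+\lk)a_k,\qquad k=1,\dots,n.
\end{equation}
On the open subset $U=\{v\in V_n:\min_{\ob}v>0\}$ of $V_n$, the matrix on the left is a smooth function of $\rho_n$. It is positive definite, being the Gram matrix of $\varphi_1,\dots,\varphi_n$ for the weight $1/\rho_n$. By the Picard--Lindel\"of theorem, \eqref{gal} has a solution with values in $U$ on a maximal interval $[0,t^*)$.

The equation for $k=1$ says that $\io\ln\rho_n\,dx$ is constant. That is, $m(\rho_n(t))=m_n$ for $t<t^*$. Next, multiply \eqref{ode} by $2a_k'$, sum over $k$, and integrate in time. In view of \eqref{green}, the result is
\begin{equation}\label{en}
[\rho_n(t)]^2+2\int_0^t\!\!\io\frac{(\pt\rho_n)^2}{\rho_n}\,dx\,ds=[P_n\rho_0]^2\le[\rho_0]^2.
\end{equation}
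Now \eqref{key} gives $|\rho_n-m_n|\le K[\rho_0]=\theta$, and therefore
\[
\delta=1-\delta-\theta\le\rho_n\le1+\delta+\theta\le2\quad\text{for }t<t^*.
\]
Thus $\rho_n$ never leaves the compact subset $\{v\in V_n:\delta\le v\le2\}$ of $U$, which forces $t^*=\infty$. This proves \eqref{b1}. The bounds \eqref{b2} follow from \eqref{en} and $\rho_n\le2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first check that \eqref{small} implies \eqref{theta}. The inequality $(\Delta v)^2\le N\sum_{i}(\partial_{x_i}^2v)^2$ and \eqref{floor} give
\[
[\rho_0]^2\le N\left(\|\rho_0\|_{\wtt}^2-\|\rho_0\|_{2,\Omega}^2\right)<N\left(s_0^2-|\Omega|\right)=K^{-2}.
\]
So assume \eqref{theta}, fix $T>0$, and let $\rho_n$ be as in Lemma \ref{app}.

By \eqref{b1}, \eqref{b2}, and (F2), the sequence $\{\rho_n\}$ is bounded in $C([0,T];V)$ and in $W^{1,2}(\Omega_T)$, and
\[
\|\rho_n(t)-\rho_n(s)\|_{2,\Omega}\le[\rho_0]\,|t-s|^{1/2}.
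\]
By (F1) and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^2(\Omega))$ to a function $\rho$ with $\rho(0)=\rho_0$. Weak compactness and \eqref{b1} show that
\begin{equation}\label{rreg}
\rho\in L^\infty(0,T;V)\cap W^{1,2}(\Omega_T),\qquad|\rho-1|\le\theta.
\end{equation}
The logarithm is Lipschitz on $[\delta,2]$, so $\ln\rho_n\to\ln\rho$ in $C([0,T];L^2(\Omega))$ along the same subsequence. Integrate \eqref{gal} in time and let $n\to\infty$ with $k$ fixed. For every $k\ge1$ and $t\in[0,T]$ we obtain
\begin{equation}\label{lim}
(\ln\rho(t),\vk)=(\ln\rho_0,\vk)-(\lk^2+\lk)\int_0^t(\rho(s),\vk)\,ds.
\end{equation}

Now define
\begin{equation}\label{udef}
u(t)=u_0+\int_0^t\left(\Delta\rho(s)-\rho(s)+1\right)ds.
\end{equation}
Then $u\in C([0,T];L^2(\Omega))$, $u(0)=u_0$, and $\pt u=\Delta\rho-\rho+1\in L^\infty(0,T;L^2(\Omega))$. Take the inner product of \eqref{udef} with $\lk\vk$. By \eqref{green},
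\[
\lk(u_0,\vk)=(\ln\rho_0,\vk),\qquad(\Delta\rho,\vk)=-\lk(\rho,\vk),\qquad\lk(1,\vk)=0.
\]
Comparing the result with \eqref{lim}, we find that
\[
\lk(u(t),\vk)=(\ln\rho(t),\vk)\quad\text{for all }k\ge1\text{ and }t\in[0,T].
\]
Lemma \ref{lin}(ii) then gives $u(t)\in V$ and $-\Delta u(t)=\ln\rho(t)$. Since $u$ and $\ln\rho$ both lie in $C([0,T];L^2(\Omega))$, (F2) yields $u\in C([0,T];V)$, and consequently $u\in W^{1,2}(\Omega_T)$. The boundary conditions hold because $u$ and $\rho$ take their values in $V$. Together with \eqref{rreg}, this verifies (D1) and (D2). \qed

\begin{thebibliography}{99}

\bibitem{AL} H. W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. \textbf{183} (1983), 311--341.

\bibitem{BF} F. Bernis and A. Friedman, \emph{Higher order nonlinear degenerate parabolic equations}, J. Differential Equations \textbf{83} (1990), 179--206.

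\bibitem{B} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{FGMP} F. Fanelli, R. Granero-Belinch\'on, M. Magliocca, and M. Pageard, \emph{Remarks on some quasi-linear fourth order parabolic equations related to the evolution of free surfaces}, arXiv:2607.27451 (2026).

\bibitem{GLL} Y. Gao, J.-G. Liu, and J. Lu, \emph{Weak solution of a continuum model for vicinal surface in the attachment-detachment-limited regime}, SIAM J. Math. Anal. \textbf{49} (2017), 1705--1731.

\bibitem{GLLM} Y. Gao, J.-G. Liu, J. Lu, and J. L. Marzuola, \emph{Analysis of a continuum theory for broken bond crystal surface models with evaporation and deposition effects}, Nonlinearity \textbf{33} (2020), 3816--3845; arXiv:1905.00179.

\bibitem{GLLu} Y. Gao, J.-G. Liu, and X. Y. Lu, \emph{Gradient flow approach to an exponential thin film equation: global existence and latent singularity}, ESAIM Control Optim. Calc. Var. \textbf{25} (2019); arXiv:1710.06995.

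\bibitem{GM} R. Granero-Belinch\'on and M. Magliocca, \emph{Global existence and decay to equilibrium for some crystal surface models}, Discrete Contin. Dyn. Syst. \textbf{39} (2019), 2101--2131.

\bibitem{KDM} J. Krug, H. T. Dobbs, and S. Majaniemi, \emph{Adatom mobility for the solid-on-solid model}, Z. Phys. B \textbf{97} (1995), 281--291.

\bibitem{LS} J.-G. Liu and R. M. Strain, \emph{Global stability for solutions to the exponential PDE describing epitaxial growth}, Interfaces Free Bound. \textbf{21} (2019), 61--86.

\bibitem{LX} J.-G. Liu and X. Xu, \emph{Existence theorems for a multidimensional crystal surface model}, SIAM J. Math. Anal. \textbf{48} (2016), 3667--3687.

\bibitem{MW} J. L. Marzuola and J. Weare, \emph{Relaxation of a family of broken-bond crystal-surface models}, Phys. Rev. E \textbf{88} (2013), 032403.

\bibitem{MM} A. Matas and J. Merker, \emph{Existence of weak solutions to doubly degenerate diffusion equations}, Appl. Math. \textbf{57} (2012), 43--69.

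\bibitem{PX} B. C. Price and X. Xu, \emph{Strong solutions to a fourth order exponential PDE describing epitaxial growth}, J. Differential Equations \textbf{306} (2022), 220--250; arXiv:2106.14939.

\end{thebibliography}

\end{document}
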